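\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\imm}{Imm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem{question}[thm]{Question}

\title{Determinants and the Complexity of Temperley-Lieb Immanants}
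\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how hard each Temperley-Lieb immanant is, up to a constant factor in the exponent. The answer is a statistic $\kappa(w)$ read from the non-crossing matching of $w\in\fkS_n$. We write every $\imm_w$ as one coefficient of an explicit determinant, and show that the least number of determinants $\det(a_{ij}x_{ij})$ needed to express $\imm_w$ is $2^{\Theta(\kappa(w))}$, up to factors polynomial in $n$. This bound is unconditional, and its lower half applies to sums of \%-immanants and of products of complementary minors. We also show that $\imm_w$ computes every permanent with $\Omega(\kappa(w))-O(\log n)$ nonzero entries. A dichotomy for pattern classes follows: the immanants of a class are computable in polynomial time if its members and their inverses have boundedly many descents, and otherwise they include a $\mathsf{VNP}$-complete family.
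\end{abstract}

\tableofcontents

\section{Introduction}

A function $f:\fkS_n\to\C$ determines the polynomial
\[\imm_f(X)=\sum_{u\in\fkS_n}f(u)\,x_{1,u(1)}\cdots x_{n,u(n)}\]
in the entries of an $n\times n$ matrix $X$, called its immanant. The determinant is an immanant that is easy to evaluate, and the permanent is one that is hard to evaluate \cite{V1,V2}. For irreducible characters $f$, the boundary between these behaviors was located by Curticapean \cite{Cur}, completing a long line of work that includes \cite{Bur,MM}; see \cite{DWG} for a recent refinement.

This paper concerns the Temperley-Lieb immanants $\imm_w$ of Rhoades and Skandera \cite{RS}. There is one for each $321$-avoiding permutation $w$, or equivalently for each non-crossing matching $\tau(w)$ of $2n$ points on a line. They are the Kazhdan-Lusztig immanants of these permutations \cite{RS2}, and they govern inequalities between products of two minors.

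Several authors have looked for determinantal formulas for them. Chepuri and Sherman-Bennett \cite{CSB} expressed the Kazhdan-Lusztig immanant of a permutation avoiding $1324$ and $2143$ as a determinant with the entries outside a skew shape set to zero. Lu, Ren, Shen and Wang \cite{LRSW} call such a determinant a \%-immanant. They proved that a Temperley-Lieb immanant lies in the span of the \%-immanants exactly when $w$ avoids five further patterns, and that two \%-immanants then suffice. They also wrote $\imm_w$ as a signed sum of products of complementary minors whenever $w$ avoids $1324$. In the language of double dimers, Kenyon and Wilson found determinantal formulas for tripartite matchings \cite{KW1}, and an expansion for general matchings which can have exponentially many terms \cite{KW2}. The following notion covers both \%-immanants and products of complementary minors.

\begin{definition}
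A \textbf{masked determinant} is a polynomial $\det(a_{ij}x_{ij})$, where the $a_{ij}$ are complex numbers. The \textbf{determinantal rank} $\dr(w)$ is the least number of masked determinants whose span contains $\imm_w$.
\end{definition}

\begin{question}
How many determinants does a given Temperley-Lieb immanant require? When it requires many, can it be computed quickly in some other way?
\end{question}

We answer both parts in terms of one statistic. Throughout, $\lg$ is the logarithm to base $2$.

\begin{definition}\label{def:kappa}
Let $\tau$ be a non-crossing matching. A \textbf{band} of width $h$ in $\tau$ is a set of $h$ arcs of the form $(a,b),(a+1,b-1),\ldots,(a+h-1,b-h+1)$. Its \textbf{span} is the interval $[a,b]$. Let $\beta_h(\tau)$ be the largest number of bands of width $h$ with pairwise disjoint spans, and put
\[\kappa(\tau)=\beta_1(\tau)+\beta_2(\tau)+\beta_4(\tau)+\beta_8(\tau)+\cdots,\qquad \kappa(w)=\kappa(\tau(w)).\]
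\end{definition}

\begin{thm}\label{thm:main}
Let $w\in\fkS_n$ avoid $321$, and put $m(w)=\kappa(w)/250-2\lg n-1$.
\begin{enumerate}
\item Up to sign, $\imm_w$ is one coefficient of an explicit $n\times n$ determinant. It can be evaluated with $2^{8\kappa(w)}n^{O(1)}$ arithmetic operations.
\item We have $2^{m(w)}\le\dr(w)\le 2n^2\,2^{4\kappa(w)}$.
\item The permanent of any matrix with at most $m(w)$ nonzero entries can be computed with $n^{O(1)}$ arithmetic operations and evaluations of $\imm_w$.
\end{enumerate}
\end{thm}

This leads to a classification. Write $d(w)=\des(w)+\des(w^{-1})$, where $\des$ counts descents, and consider the three permutations
\[\pi_k=2\,1\,4\,3\cdots(2k)(2k-1),\qquad \sigma_k=(k+1)\,1\,(k+2)\,2\cdots(2k)\,k,\qquad \sigma_k^{-1}.\]

\begin{thm}\label{thm:class}
Let $\cW$ be any set of $321$-avoiding permutations, and let $n$ denote the size of $w\in\cW$. The first two conditions below are equivalent. If $\cW$ is closed under taking patterns, then all four are equivalent.
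\begin{enumerate}
\item $\dr(w)\le n^{O(1)}$ on $\cW$.
\item $\kappa(w)=O(\log n)$ on $\cW$.
\item $d(w)$ is bounded on $\cW$.
\item For some $k$, every member of $\cW$ avoids $\pi_k$, $\sigma_k$ and $\sigma_k^{-1}$.
\end{enumerate}
When condition 2 holds, the immanants of $\cW$ can be evaluated in polynomial time. When it fails and $\cW$ is closed under taking patterns, they include a $\mathsf{VNP}$-complete family, and evaluating them is $\#\mathsf{P}$-hard.
\end{thm}

A permutation avoiding $321$ and $1324$ has $d(w)\le4$, so all the cases treated in \cite{LRSW} are on the easy side. For sets that are not closed under patterns, descents alone do not decide the matter. The product $s_1s_3\cdots s_{2k-1}\in\fkS_n$ of adjacent transpositions with $k=\lfloor\lg n\rfloor$ has $\kappa=O(\log n)$, and is easy. The direct sum of $k$ copies of $(\ell+1)\cdots(2\ell)\,1\cdots\ell$ has $\kappa=2k(1+\lfloor\lg\ell\rfloor)$. With $\ell\ge k$, its determinantal rank is superpolynomial however slowly $k$ tends to infinity. Under a standard type of hypothesis on permanents, condition 2 also characterizes polynomial circuit size for an arbitrary set $\cW$ (Corollary \ref{cor:eth}).

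The constants in Theorem \ref{thm:main} have not been optimized. We do not classify the Kazhdan-Lusztig immanants of permutations containing $321$; Corollary \ref{cor:kl} records what follows for them.

Section 2 recalls Temperley-Lieb immanants and recasts them as coefficients in the ring of brackets. Section 3 proves the determinantal formula and the upper bounds. Section 4 proves the lower bound on $\dr(w)$. Section 5 gives the reductions from the permanent and completes the proofs of both theorems. Each section closes with the proofs of its lemmas.

\section{Preliminaries}

\subsection{Permutations and Non-Crossing Matchings}

We place $2n$ points on a line in the order $1<2<\cdots<n<n'<\cdots<2'<1'$. The unprimed points are \textbf{rows} and the primed points are \textbf{columns}. In Definition \ref{def:kappa} the points are numbered by their positions on this line.

The Temperley-Lieb algebra has generators $t_1,\ldots,t_{n-1}$ and relations $t_i^2=2t_i$, $t_it_{i\pm1}t_i=t_i$, and $t_it_j=t_jt_i$ for $|i-j|>1$. A $321$-avoiding permutation $w$ with reduced word $s_{i_1}\cdots s_{i_k}$ gives a basis element $t_{i_1}\cdots t_{i_k}$, whose diagram is the matching $\tau(w)$. Let $f_w(u)$ be the coefficient of this basis element in the image of $u$ under the homomorphism $s_i\mapsto t_i-1$. Then $\imm_w=\imm_{f_w}$. We use three known facts.

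\begin{enumerate}[(F1)]
\item We have $f_w(w)=1$, and $f_w(u)=0$ unless $u\ge w$ in Bruhat order \cite[Proposition 3.7]{RS}. In particular the $\imm_w$ are linearly independent.
\item Let $I,J\subset[n]$ have equal size, with complements $\bar I,\bar J$. Color the rows in $I$ and the columns in $\bar J$ black, and all other points white. Then the product of minors $\Delta_{I,J}\Delta_{\bar I,\bar J}$ is the sum of $\imm_w$ over those $w$ for which each arc of $\tau(w)$ has ends of different colors \cite[Proposition 4.3]{RS}.
\item The matching $\tau(w)$ joins $i$ to $i+1$ exactly when $i$ is a descent of $w$, and joins $(j+1)'$ to $j'$ exactly when $j$ is a descent of $w^{-1}$; see \cite{FG}.
\end{enumerate}

An arc is \textbf{short} if its ends are consecutive. The number $\beta_1$ counts short arcs, so (F3) gives $d(w)\le\beta_1(\tau(w))\le d(w)+1$. Therefore
\begin{equation}\label{eq:dk}
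d(w)\le\kappa(w)\le(d(w)+1)(1+\lg n).
\end{equation}

\subsection{Bracket Polynomials}

Take a finite ordered set of vertices, and attach to each vertex $a$ a vector $v_a\in\C^2$ of two indeterminates. Write $\br{u}{v}=\det(u,v)$, and $p_{ab}=\br{v_a}{v_b}$ for $a<b$. A \textbf{bracket polynomial} is a polynomial in the $p_{ab}$. For a loopless multigraph $\gamma$ on the vertices, let $p_\gamma$ be the product of the brackets of its edges. Edges $ac$ and $bd$ cross if $a<b<c<d$, and in that case
\begin{equation}\label{eq:ptolemy}
p_{ac}p_{bd}=p_{ab}p_{cd}+p_{ad}p_{bc}.
\end{equation}
Repeated use of \eqref{eq:ptolemy} writes any $p_\gamma$ as a sum of non-crossing monomials. It is classical that the non-crossing monomials form a basis of the ring of bracket polynomials; see \cite{KR}. For non-crossing $\gamma$, we write $c_\gamma(F)$ for the coefficient of $p_\gamma$ in $F$.

\begin{lemma}\label{lem:gen}
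If $w$ avoids $321$ and $\tau=\tau(w)$, then $\imm_w(X)=\sgn(w)\,c_\tau\big(\det(x_{ij}\,p_{ij'})\big)$.
\end{lemma}

All our computations of $c_\gamma$ use the following four rules. Rule (b) is a form of the proper Laurent monomial property for cluster algebras of type $A$ \cite{CL}; we give a direct proof.

\begin{lemma}\label{lem:rules}
Let $\gamma$ be non-crossing. In (a), (b) and (d), let $F$ be a bracket polynomial which is homogeneous of degree $\deg_\gamma(a)$ in each $v_a$.
\begin{enumerate}[(a)]
\item \emph{(Merging.)} Suppose that two consecutive vertices are not joined in $\gamma$. Identify them in $\gamma$ to obtain $\bar\gamma$, and set their vectors equal in $F$ to obtain $\bar F$. Then $c_\gamma(F)=c_{\bar\gamma}(\bar F)$.
\item \emph{(Deletion.)} If the edge $\alpha$ crosses no edge of $\gamma$, then $c_{\gamma+\alpha}(p_\alpha F)=c_\gamma(F)$.
\item \emph{(Splitting.)} Suppose that $\gamma=\gamma_1\sqcup\gamma_2$, where $\gamma_1$ lies on an interval of vertices and $\gamma_2$ on its complement. If $F_1$ and $F_2$ are bracket polynomials on these two sets, then $c_\gamma(F_1F_2)=c_{\gamma_1}(F_1)c_{\gamma_2}(F_2)$.
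\item \emph{(Ears.)} Suppose that $a<b<c$ are consecutive, and that the edges of $\gamma$ at $b$ are $r$ copies of $ab$ and $s$ copies of $bc$. Form $\gamma'$ by removing $b$ and adding $r+s$ copies of $ac$. Then
\[c_\gamma(F)=c_{\gamma'}\Big([\lambda^s\mu^r]\,F\big|_{v_b=\lambda v_a+\mu v_c}\Big).\]
\end{enumerate}
\end{lemma}

\subsection{Arithmetic Circuits}

We say that a polynomial \textbf{reduces to} $\imm_w$, for $w\in\fkS_n$, if it is computed by an arithmetic circuit of size $n^{O(1)}$ that may also use gates evaluating $\imm_w$. Completeness for $\mathsf{VNP}$ refers to such oracle reductions, the $c$-reductions of \cite{Bur}. Hardness for $\#\mathsf{P}$ refers to polynomial-time Turing reductions.

The permanent is $\mathsf{VNP}$-complete \cite{V1}, and it is $\#\mathsf{P}$-hard on $0$-$1$ matrices \cite{V2}. The class $\mathsf{VNP}$ contains $\mathsf{VP}$ and is closed under extracting the coefficient of a monomial in some of the variables \cite{Bur}. Determinants have division-free circuits of polynomial size \cite{Ber}. A proof that $\mathsf{VP}\ne\mathsf{VNP}$ has recently been announced \cite{OAI}, but nothing here depends on it.

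\subsection{Proofs of Lemmas in Section 2}

\begin{proof}[Proof of Lemma \ref{lem:gen}]
We first show that
\begin{equation}\label{eq:gen}
\det(x_{ij}p_{ij'})=\sum_w\varepsilon_w\imm_w(X)\,p_{\tau(w)}
\end{equation}
for some signs $\varepsilon_w$. Both sides are linear in each $v_a$. So it is enough to compare them when $v_a=(1,0)$ at black points and $v_a=(0,1)$ at white points, for the coloring given by arbitrary $I,J\subset[n]$. If $|I|\ne|J|$, both sides vanish. Otherwise the left side is $(-1)^{n-|I|+s(I)+s(J)}\Delta_{I,J}\Delta_{\bar I,\bar J}$, where $s(\cdot)$ is the sum of the elements of a set.

Each arc of a non-crossing matching $\tau$ has one end in an odd position and one in an even position. Writing each bracket with its odd end first changes $p_\tau$ by a sign that depends only on $\tau$. The resulting product is $0$ if some arc has ends of equal color. Otherwise it is $(-1)^N$, where $N$ counts the white points in odd positions. These are the odd $i\notin I$ and the even $j\in J$, so $N\equiv\lceil n/2\rceil+s(I)+|J|+s(J)\pmod 2$. Now \eqref{eq:gen} follows from (F2).

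Finally, take the coefficient of $x_{1,w(1)}\cdots x_{n,w(n)}\,p_{\tau(w)}$ in \eqref{eq:gen}. By (F1) we get $\varepsilon_w=\sgn(w)\,c_{\tau(w)}\big(\prod_ip_{i,w(i)'}\big)$. The last factor is nonnegative by \eqref{eq:ptolemy}, so $\varepsilon_w=\sgn(w)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rules}]
In each part we may assume that the given polynomials are non-crossing monomials. It helps to picture the vertices as the corners of a convex polygon.

(a) A non-crossing monomial $p_\delta$ specializes to $0$ if $\delta$ joins the two vertices, and to the non-crossing monomial $p_{\bar\delta}$ otherwise. The degrees of the two vertices are given, and there is only one way to divide the edges at the merged vertex between them without a crossing. So $\bar\delta=\bar\gamma$ forces $\delta=\gamma$.

(b) Let $F=p_\delta$ and $\alpha=ab$. The claim is clear if $\alpha$ crosses no edge of $\delta$. Otherwise $\delta\ne\gamma$ and $\delta$ does not contain $\alpha$, and we show that no term in the expansion of $p_\alpha p_\delta$ contains $\alpha$. Let $xy$ be an edge of $\delta$ that crosses $\alpha$ as near to $a$ as possible. Relation \eqref{eq:ptolemy} replaces $ab,xy$ by $ax,by$ or by $ay,bx$. The chord $xy$ cuts the polygon into two smaller ones, and every edge now lies in one of them. There are no crossings in the one containing $a$, because an edge of $\delta$ crossing $ax$ or $ay$ would cross $\alpha$ nearer to $a$. All further rewriting therefore takes place in the other polygon, and it creates no edge at $a$.

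(c) Non-crossing multigraphs on an interval and on its complement have a non-crossing union.

(d) Let $F_{ij}$ be the coefficient of $\lambda^j\mu^i$ after the substitution. It is a bracket polynomial not involving $b$. The identity $p_{ac}v_b=p_{bc}v_a+p_{ab}v_c$ gives
\[p_{ac}^{\,r+s}F=\sum_{i+j=r+s}p_{ab}^{\,i}\,p_{bc}^{\,j}\,F_{ij}.\]
The edge $ac$ crosses no edge of $\gamma$. By (b), $c_\gamma(F)$ is the coefficient of $p_{ac}^{r+s}p_\gamma=p_{ab}^rp_{bc}^sp_{\gamma'}$ in this sum. The edges $ab$ and $bc$ cross nothing, so this coefficient is $c_{\gamma'}(F_{rs})$.
\end{proof}

\section{Temperley-Lieb Immanants as One Coefficient of a Determinant}

In this section we prove part 1 of Theorem \ref{thm:main} and the upper bound in part 2. The functionals $c_\tau$ correspond to Lusztig's canonical basis for $\mathfrak{sl}_2$, for which Frenkel and Khovanov \cite{FK} gave recursive formulas using projectors. The recursion below is in the same spirit. It is arranged so that the exponents to be extracted stay small.

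\subsection{The Formula}

Write $|\tau|$ for the number of arcs of $\tau$.

\begin{definition}\label{def:place}
To \textbf{place} a nonempty non-crossing matching $\tau$ in a pair of vectors $(f,g)$, assign vectors to its points as follows.
\begin{enumerate}
\item If the first and last points are joined, give them the vectors $f$ and $g$. Place the remaining arcs, if there are any, in $(f,g)$.
\item Otherwise, cut $\tau$ in any way into nonempty matchings $\tau_1$ and $\tau_2$, with $\tau_1$ entirely to the left of $\tau_2$. Introduce a new variable $\rho$, with \textbf{exponent} $e_\rho=\min(|\tau_1|,|\tau_2|)$. Put $h=f+\rho g$ if $|\tau_1|\le|\tau_2|$, and $h=\rho f+g$ otherwise. Place $\tau_1$ in $(f,h)$ and $\tau_2$ in $(h,g)$.
\end{enumerate}
We write $[\rho^e]$ for the coefficient of $\prod_\rho\rho^{e_\rho}$, the product being over all the variables introduced.
\end{definition}

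\begin{thm}\label{thm:formula}
Let $w$ avoid $321$, and place $\tau(w)$ in the standard basis of $\C^2$. Then
\[\imm_w(X)=\sgn(w)\,[\rho^e]\det\big(x_{ij}\br{v_i}{v_{j'}}\big).\]
\end{thm}

\begin{proof}
We prove the following by induction on $|\tau|$. Let $\gamma$ be a non-crossing multigraph in which some interval of vertices carries the matching $\tau$ and no other edges. Form $\gamma'$ by replacing this interval with two vertices, carrying vectors $f$ and $g$ and joined by $|\tau|$ edges. Let $F$ have the degrees of $\gamma$, and let $F^*$ be the result of placing $\tau$ in $(f,g)$. Then $c_\gamma(F)=c_{\gamma'}([\rho^e]F^*)$.

This is trivial when $|\tau|=1$. In case 1 of Definition \ref{def:place}, apply the inductive hypothesis to the inner arcs. Then merge the two resulting vertices with the first and last points, using Lemma \ref{lem:rules}(a).

In case 2, apply the inductive hypothesis to $\tau_1$ and to $\tau_2$, and merge the middle two of the four resulting vertices. This leaves consecutive vertices with vectors $f,h,g$, the middle one joined to its neighbors by $|\tau_1|$ and $|\tau_2|$ edges. By Lemma \ref{lem:rules}(d), we may substitute $h=\lambda f+\mu g$ and extract $\lambda^{|\tau_2|}\mu^{|\tau_1|}$. The polynomial is homogeneous of degree $|\tau|$ in $h$, so either $\lambda$ or $\mu$ may be set to $1$. This completes the induction.

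Now take $\gamma=\tau(w)$. A bracket polynomial of degree $n$ in each of two vectors $f,g$ is a multiple of $\br{f}{g}^n$, and $c_{\gamma'}$ is its value at the standard basis. The theorem follows from Lemma \ref{lem:gen}.
\end{proof}

\begin{example}
The matching of $w=2143$ consists of four short arcs. Cut it first in the middle, and put $\theta=\rho_1+\rho_3+\rho_2\rho_3$. Then
\[\imm_{2143}=[\rho_1^2\rho_2\rho_3]\det\begin{pmatrix}
x_{11}&(\rho_1+\rho_3)x_{12}&(\rho_1+\rho_3)x_{13}&\rho_1x_{14}\\
(1+\rho_2)x_{21}&\theta x_{22}&\theta x_{23}&\rho_1x_{24}\\
(1+\rho_2)x_{31}&\theta x_{32}&\theta x_{33}&\rho_1x_{34}\\
x_{41}&\rho_3x_{42}&\rho_3x_{43}&0\end{pmatrix}.\]
The antidiagonal monomial has coefficient $[\rho_1^2\rho_2\rho_3]\,\rho_1\theta^2=2$, in agreement with \cite{LRSW}.
\end{example}

\subsection{Upper Bounds}

\begin{lemma}\label{lem:cost}
For any placement of $\tau$, we have $\prod_\rho(1+e_\rho)\le16^{\kappa(\tau)}$.
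\end{lemma}

\begin{cor}\label{cor:upper}
The immanant $\imm_w$ can be evaluated with $2^{8\kappa(w)}n^{O(1)}$ arithmetic operations, and $\dr(w)\le2n^2\,16^{\kappa(w)}$.
\end{cor}

\begin{proof}
Compute the determinant of Theorem \ref{thm:formula}, without division, in the quotient of the polynomial ring by all the $\rho^{e_\rho+1}$. This quotient has dimension at most $16^{\kappa(w)}$, which gives the first claim.

For the second we use a roots of unity filter. There are at most $n-1$ variables, so each $v_a$ has total degree at most $n-1$ in them. Hence the determinant $D(\rho)$ and the monomial $\rho^e$ both have total degree less than $2n^2$. Average
\[\xi^{-\sum e_\rho}\prod_\rho\zeta_\rho^{-e_\rho}\cdot D\big|_{\rho=\xi\zeta_\rho}\]
over all $\xi$ with $\xi^{2n^2}=1$ and all $\zeta_\rho$ with $\zeta_\rho^{e_\rho+1}=1$. A monomial $\prod\rho^{k_\rho}$ survives only if $k_\rho\equiv e_\rho\pmod{e_\rho+1}$ for every $\rho$ and $\sum k_\rho=\sum e_\rho$. The congruences give $k_\rho\ge e_\rho$, so only $\rho^e$ survives. Each term of the average is a multiple of a masked determinant.
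\end{proof}

\subsection{Proofs of Lemmas in Section 3}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
Let $K(\tau)$ be the product in question, and let $M(\tau)$ be the largest width of a band. Put $\phi(\tau)=|\tau|/M(\tau)\ge1$ and $\kappa'(\tau)=\sum_{j\ge0}\max(\beta_{2^j}(\tau)-1,0)$. We prove by induction that $K(\tau)\phi(\tau)\le16^{\kappa'(\tau)}$.

If $\tau$ is a single band, both sides equal $1$. Otherwise $\tau$ consists of a band of some width $m\ge0$ enclosing a matching that is cut into $\tau_1$ and $\tau_2$. Write $n_i=|\tau_i|$ and $M_i=M(\tau_i)$, and let $L=1+\lfloor\lg\min(M_1,M_2)\rfloor$. We have $\beta_h(\tau)\ge\beta_h(\tau_1)+\beta_h(\tau_2)$, and both summands are positive for exactly $L$ powers of two. Hence
\[\kappa'(\tau)\ge\kappa'(\tau_1)+\kappa'(\tau_2)+L.\]
Since $M(\tau)\ge\max(m,M_1,M_2)$, we also have
\[\phi(\tau)\le1+\frac{n_1+n_2}{\max(M_1,M_2)}\le\frac{2(n_1+n_2)}{\max(M_1,M_2)}.\]
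Using $\min(n_1,n_2)(n_1+n_2)\le2n_1n_2$, we obtain
\[\big(1+\min(n_1,n_2)\big)\,\phi(\tau)\le\frac{8n_1n_2}{\max(M_1,M_2)}=8\min(M_1,M_2)\,\phi(\tau_1)\phi(\tau_2)\le16^L\phi(\tau_1)\phi(\tau_2).\]
As $K(\tau)=(1+\min(n_1,n_2))K(\tau_1)K(\tau_2)$, the induction is complete.
\end{proof}

\section{Temperley-Lieb Immanants that Need Many Determinants}

We now prove the lower bound on $\dr(w)$. The idea is to find many groups of four bands, each of which makes $c_\tau$ test two integers for equality, and to show that these tests do not interfere with one another.

\subsection{Systems of Blocks}

\begin{definition}
A \textbf{block} of width $\ell$ in $\tau(w)$ consists of four bands of width $\ell$ with disjoint spans, lying entirely among the rows or entirely among the columns. We number its bands from left to right. Its \textbf{hull} is the smallest interval containing its points. A \textbf{system} is a sequence of blocks $B_1,\ldots,B_q$ such that the hull of $B_s$ contains no point of any later block.
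\end{definition}

The hull of a block may contain earlier blocks. This lets a system use bands of very different widths at once.

\begin{lemma}\label{lem:system}
Let $w\in\fkS_n$ avoid $321$.
\begin{enumerate}[(a)]
\item There is a system of at least $(d(w)-6)/4$ blocks of width $1$.
\item There is a system, possibly empty, whose blocks have widths $2^{r_s+1}$ for positive integers $r_s$, such that $R=\sum_sr_s$ satisfies
\[\kappa(w)\le16(d(w)+1)+150R+300\lg n.\]
\end{enumerate}
Consequently $\max\big(R,(d(w)-6)/4\big)\ge m(w)$.
\end{lemma}

Suppose that a non-crossing matching $\tau$ contains four bands of width $\ell$ with disjoint spans whose points together form an interval $B$. By Lemma \ref{lem:rules}(a) we can merge $B$ into five vertices $0,1,2,3,4$, so that the $k$-th band becomes $\ell$ copies of the edge from $k-1$ to $k$. Put
\begin{equation}\label{eq:t}
p_B=(p_{01}p_{12}p_{23}p_{34})^\ell,\qquad t=\frac{p_{03}p_{12}}{p_{01}p_{23}},\qquad \tilde t=\frac{p_{14}p_{23}}{p_{12}p_{34}}.
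\end{equation}

\begin{lemma}\label{lem:moment}
In this situation, let $\tau'$ consist of the remaining arcs of $\tau$, and let $F$ be a multilinear bracket polynomial. Suppose that merging turns $F$ into $p_B\,t^i\,\tilde t^{\,j}F'$, where $0\le i,j\le\ell$ and $F'$ is a bracket polynomial on the points of $\tau'$. Then $c_\tau(F)=\delta_{ij}\,c_{\tau'}(F')$.
\end{lemma}

For a system $B_1,\ldots,B_q$, we first remove the arcs outside the system using Lemma \ref{lem:rules}(b). The points of $B_1$ then form an interval, and Lemma \ref{lem:moment} removes them. The points of $B_2$ then form an interval, and so on.

\subsection{The Lower Bound}

We use the rank of a flattening, a standard method going back at least to Nisan \cite{Nis}.

\begin{thm}\label{thm:rank}
If $\tau(w)$ has a system of blocks of widths $\ell_1,\ldots,\ell_q$, then $\dr(w)\ge\prod_s(\ell_s+1)$. In particular, $\dr(w)\ge2^{(d(w)-6)/4}$ and $\dr(w)\ge2^{m(w)}$.
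\end{thm}

\begin{proof}
We divide the arcs of $\tau=\tau(w)$ between two sets, in such a way that each set covers as many rows as columns. Put the first and third bands of each block in the first set, and the second and fourth bands in the second. The matching has the same number $c$ of row--row arcs as of column--column arcs. Say that the first set so far has $x$ arcs of the former kind and $y$ of the latter, and assume by symmetry that $x\ge y$. Since $c\ge2x$, there are $c-2y\ge x-y$ column--column arcs outside the system. Add $x-y$ of them to the first set, and put all remaining arcs in the second. Let $\Omega_1$ and $\Omega_2$ be the points covered by the two sets.

For a permutation $u$, put $q_u=\prod_ip_{i,u(i)'}$. Suppose that $\imm_w$ lies in the span of $r$ masked determinants. By Lemma \ref{lem:gen} there are scalars $\lambda_k$ and $a^{(k)}_{ij}$ with
\[c_\tau(q_u)=\sum_{k=1}^r\lambda_k\prod_ia^{(k)}_{i,u(i)}\qquad\text{for all }u\in\fkS_n.\]
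Let $u_1$ and $u_2$ range over the bijections from rows to columns within $\Omega_1$ and $\Omega_2$. The matrix with entries $c_\tau(q_{u_1}q_{u_2})$ then has rank at most $r$. By Lemma \ref{lem:gen} and (F1), applied on $\Omega_1$, the products $q_{u_1}$ span all multilinear bracket polynomials on $\Omega_1$. The same holds on $\Omega_2$. Thus the bilinear form $(F,G)\mapsto c_\tau(FG)$ on these two spaces has rank at most $r$.

Let $\mathbf i=(i_s)$ satisfy $0\le i_s\le\ell_s$. In each block $B_s$, pair $i_s$ arcs $(a,b)$ of the first band with $i_s$ arcs $(a^*,b^*)$ of the third, and replace each such pair by $(a,b^*),(b,a^*)$. This changes the first set of arcs into another matching of $\Omega_1$. Call its monomial $F_{\mathbf i}$. Define $G_{\mathbf j}$ on $\Omega_2$ in the same way from the second and fourth bands. After merging, the block $B_s$ contributes $p_{B_s}t^{i_s}\tilde t^{\,j_s}$ to $F_{\mathbf i}G_{\mathbf j}$. Lemmas \ref{lem:rules}(b) and \ref{lem:moment} give $c_\tau(F_{\mathbf i}G_{\mathbf j})=\delta_{\mathbf i\mathbf j}$, so $r\ge\prod_s(\ell_s+1)$. The last two bounds follow from Lemma \ref{lem:system}.
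\end{proof}

\subsection{Proofs of Lemmas in Section 4}

\begin{proof}[Proof of Lemma \ref{lem:system}]
(a) Group the short arcs among the rows into consecutive fours, and do the same among the columns. By (F3), at most six of the $d(w)$ arcs are left over.

(b) For each \textbf{level} $i\ge1$ with $h_i:=2^{16^i}\le n$, put $n_i=\beta_{h_i}$, and let $S=\sum_i16^in_i$. Since $\beta_h$ is weakly decreasing in $h$,
\begin{equation}\label{eq:S}
\kappa(w)\le16\beta_1+15S.
\end{equation}

The maximal bands partition the arcs, and any two of their spans are nested or disjoint. Among the maximal bands of width at least $h_i$, consider those whose span contains no other. They have disjoint spans, and there are $n_i$ of them. In each of them, number the arcs from the inside, and keep those numbered $h_i/2+1,\ldots,h_i$. We obtain $n_i$ \emph{bands of level $i$}, each of width $h_i/2$.

Bands of different levels share no arc, because $h_i\le h_{i+1}/2$. Moreover, no arc of a higher level lies within the span of a band of level $i$. Indeed, such an arc belongs to a maximal band of width at least $h_i$. By our choice this would be the same maximal band, and there the arc lies farther out. The left ends of a band of higher level are consecutive points, so they all lie in one component of the complement of the spans of level $i$. The same is true of its right ends.

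At most one band of level $i$ has a span that meets both rows and columns. Group the others into consecutive fours, separately among the rows and among the columns. This gives at least $(n_i-7)/4$ blocks with disjoint hulls. Discard each block whose hull contains a point of higher level. By the previous paragraph, we discard at most $2\sum_{k>i}n_k$ blocks. The blocks that remain, listed by increasing level, form a system.

A block of level $i$ has $r_s=16^i-2\ge\frac78\cdot16^i$. Also $\sum_i16^i\le\frac{16}{15}\lg n$ and $\sum_i16^i\sum_{k>i}n_k\le S/15$. Therefore
\[R\ge\frac78\left(\frac S4-\frac{2S}{15}-\frac74\cdot\frac{16}{15}\lg n\right)\ge\frac S{10}-2\lg n.\]
Together with \eqref{eq:S} and $\beta_1\le d(w)+1$, this proves (b).

Finally, let $z=\max(R,(d(w)-6)/4)\ge0$. Then $d(w)\le4z+6$, so (b) gives $\kappa(w)\le214z+112+300\lg n$. Hence $z\ge m(w)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
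By parts (a) and (c) of Lemma \ref{lem:rules}, we need only show that the coefficient of $p_B$ in
\[p_B\,t^i\,\tilde t^{\,j}=p_{01}^{\ell-i}\,p_{12}^{\ell+i-j}\,p_{23}^{\ell-i+j}\,p_{34}^{\ell-j}\,p_{03}^{\,i}\,p_{14}^{\,j}\]
is $\delta_{ij}$. The edges $12$ and $23$ cross nothing, so every term in the expansion contains at least $\ell+i-j$ copies of the first and $\ell-i+j$ copies of the second. The coefficient therefore vanishes unless $i=j$. In that case $(p_{03}p_{14})^i=(p_{01}p_{34}+p_{04}p_{13})^i$. The binomial expansion consists of non-crossing monomials, and it produces $p_B$ exactly once.
\end{proof}

\section{Temperley-Lieb Immanants that Compute Permanents}

This section proves part 3 of Theorem \ref{thm:main}. There are two reductions, one for each part of Lemma \ref{lem:system}. In both, $Y=(y_{ij})$ is a square matrix with indeterminates in a set of $N$ positions and zeros elsewhere. We may assume that these positions meet every row and column, since otherwise $\per Y=0$.

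\subsection{Removing the Distinction between Rows and Columns}

Let $\tau$ be a non-crossing matching with $k$ arcs, and let $W$ be a $k\times2k$ matrix whose columns $\omega_a$ are indexed by the points of $\tau$. Define $\Psi_W$ to be the determinant of the $2k$ vectors $\omega_a\otimes v_a\in\C^k\otimes\C^2$.

\begin{lemma}\label{lem:chart}
The determinant $\Psi_W$ is a multilinear bracket polynomial. If $\tau$ is any set of arcs of $\tau(w)$, then $c_\tau(\Psi_W)$, as a polynomial in the entries of $W$, reduces to $\imm_w$.
\end{lemma}

\subsection{Many Descents}

The first reduction passes through a mixed discriminant of matrices of rank two. Gurvits \cite{Gur} showed that these are hard to compute; we include the short argument that we need.

\begin{prop}\label{prop:short}
If $N\le d(w)/4$, then $\per Y$ reduces to $\imm_w$.
\end{prop}

\begin{proof}
Put $k=2N$. Let $\tau$ consist of $2k$ short arcs of $\tau(w)$, and divide them into $k$ consecutive pairs. Write $\C^{2k}=\C^k\oplus U$, where the first summand has one basis vector $e$ for each pair and $U=\C^k$. For each pair choose vectors $\mathsf a,\mathsf b\in U$, and put $A=\mathsf a+\mathsf b$ and $B=\mathsf a-\mathsf b$. Give the four points of the pair the columns
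\[e-B,\qquad e,\qquad A,\qquad e+B.\]
This defines $W$. Merge the middle two points of each pair, and call the four vectors $f,h,h,g$.

We compute $\Psi_W$ in the exterior algebra, omitting tensor signs. For a vector $z\in\C^{2k}$, put $[z]=z\epsilon_1\wedge z\epsilon_2$, where $\epsilon_1,\epsilon_2$ is the standard basis of $\C^2$. The vector $e$ occurs in only one pair, so only the terms of that pair with exactly two factors $e$ contribute. Their sum is
\[[e]\wedge\big(\br fh\,Ah\wedge Bg+\br hg\,Bf\wedge Ah\big).\]
Following Lemma \ref{lem:rules}(d), substitute $h=\lambda f+\mu g$ and extract $\lambda\mu$. The result is
\[\br fg\,[e]\wedge(Af\wedge Bg+Bf\wedge Ag)=2\br fg^2\,[e]\wedge([\mathsf a]-[\mathsf b]).\]
The product of the factors $\br fg^2$ over all pairs is exactly the monomial whose coefficient we now want. Also $[z_1]\wedge\cdots\wedge[z_k]$ is $\det(z_1,\ldots,z_k)^2$ times a fixed volume form of $U\otimes\C^2$. Hence
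\begin{equation}\label{eq:mixed}
c_\tau(\Psi_W)=\pm2^k\sum_T(-1)^{|T|}D_T^2.
\end{equation}
Here $T$ runs over all sets of pairs, and $D_T$ is the determinant of the vectors $\mathsf a$ of the pairs in $T$ together with the vectors $\mathsf b$ of the other pairs.

It remains to choose the vectors. Let $Y$ be $\nu\times\nu$. Assign two pairs to each of the $N$ positions $(i,j)$, and give them the scalars $s=(y_{ij}+1)/2$ and $s=\sqrt{-1}\,(y_{ij}-1)/2$. The two squares add up to $y_{ij}$. If row $i$ receives $k_i$ pairs, write $U=\C^\nu\oplus\bigoplus_i\C^{k_i-1}$. A pair at $(i,j)$ gets as its vector $\mathsf a$ the $j$-th basis vector of $\C^\nu$, multiplied by $s$. The vectors $\mathsf b$ of row $i$ are the standard basis of $\C^{k_i-1}$ and the all-ones vector. Any $k_i-1$ of these have determinant $\pm1$.

Thus $D_T=0$ unless $T$ contains exactly one pair from each row of $Y$ and these lie in distinct columns. In that case $|T|=\nu$, and $D_T^2$ is the product of the numbers $s^2$ over $T$. So \eqref{eq:mixed} equals $\pm2^k\per Y$, and Lemma \ref{lem:chart} finishes the proof.
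\end{proof}

\subsection{Wide Bands}

For an arc $\alpha=(a,b)$ of $\tau=\tau(w)$, let $P_\alpha$ be the projection of $\C^2$ onto $v_a$ along $v_b$, so that
\[P_\alpha z=\frac{\br z{v_b}}{p_{ab}}\,v_a.\]
A \textbf{read-once formula} is built by addition and multiplication from scalars and the matrices $P_\alpha$, with each arc used at most once. The scalars may be constants or entries of $Y$. For such a formula $\varphi$, the product $p_\tau\tr\varphi$ is a multilinear bracket polynomial, and we put
\[\E(\varphi)=c_\tau(p_\tau\tr\varphi).\]
The next lemma adapts Valiant's conversion of formulas into determinants \cite{V1}.

\begin{lemma}\label{lem:formula}
If $\varphi$ is a read-once formula of size $n^{O(1)}$, then $\E(\varphi)$ reduces to $\imm_w$.
\end{lemma}

\begin{prop}\label{prop:wide}
Suppose that $\tau(w)$ has a system of blocks $B_s$ of widths $2^{r_s+1}$. If $N\le\sum_sr_s$, then $\per Y$ reduces to $\imm_w$.
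\end{prop}

\begin{proof}
Take distinct arcs $\alpha_1,\alpha_2$ from the first band of a block and $\alpha_3,\alpha_4$ from the third, and consider the formula
\begin{equation}\label{eq:read}
(P_{\alpha_1}-P_{\alpha_3})(P_{\alpha_2}-P_{\alpha_4})-1.
\end{equation}
When the block is merged, both factors become $P_{01}-P_{23}$. This is a $2\times2$ matrix of trace zero, so its square is the scalar $1-\tr(P_{01}P_{23})$. In the notation of \eqref{eq:t} we have $\tr(P_{01}P_{23})=-t$. So \eqref{eq:read} becomes the scalar $t$. In the same way, two arcs from each of the second and fourth bands give a formula that becomes the scalar $\tilde t$.

Give the $N$ positions $(i,j)$ distinct labels $(s,a)$, where $0\le a<r_s$. For the position with label $(s,a)$, let $Z_{ij}$ be a product of $2^a$ formulas \eqref{eq:read} from the block $B_s$. Let $\tilde Z_{ij}$ be the corresponding product from its second and fourth bands. We need at most $2(2^{r_s}-1)$ arcs from each band of $B_s$, so all the arcs can be taken distinct. Then
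\[\varphi=\prod_i\Big(\sum_jy_{ij}Z_{ij}\Big)\cdot\prod_j\Big(\sum_i\tilde Z_{ij}\Big)\]
is a read-once formula, where the sums run over the $N$ positions.

A term in the expansion of $\varphi$ is given by a set $T$ containing one position from each row and a set $\tilde T$ containing one position from each column. Remove the arcs outside the system by Lemma \ref{lem:rules}(b), and merge $B_1$. The factors belonging to $B_1$ become the scalar $t^b\,\tilde t^{\,\tilde b}$ and can be moved outside the trace. Here $b$ is the sum of $2^a$ over the labels $(1,a)$ in $T$, and $\tilde b$ is the same sum for $\tilde T$. By Lemma \ref{lem:moment}, the term contributes zero unless $b=\tilde b$, which says that $T$ and $\tilde T$ contain the same labels $(1,a)$. If they do, the block $B_1$ disappears and we continue with $B_2$.

Only the terms with $T=\tilde T$ survive to the end, where we are left with the trace of the identity matrix. These sets are the graphs of permutations. Hence $\E(\varphi)=2\per Y$, and Lemma \ref{lem:formula} applies.
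\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:class}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1 is Theorem \ref{thm:formula} and Corollary \ref{cor:upper}. Part 2 is Corollary \ref{cor:upper} and Theorem \ref{thm:rank}. If $N\le m(w)$, then Lemma \ref{lem:system} shows that Proposition \ref{prop:short} or Proposition \ref{prop:wide} applies. This proves part 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Conditions 1 and 2 are equivalent by part 2 of Theorem \ref{thm:main}. They give a polynomial-time algorithm by part 1, since the integers occurring in the proof of Corollary \ref{cor:upper} have polynomially many digits. Now suppose that $\cW$ is closed under taking patterns. Condition 3 implies condition 2 by \eqref{eq:dk}.

Suppose that condition 4 fails. Each of $\pi_k,\sigma_k,\sigma_k^{-1}$ is a pattern of the next member of its family, so $\cW$ contains one of the three families in full. The $k$-th member $w_k$ of that family has size $2k$, and $d(w_k)\ge k$. By Theorem \ref{thm:rank}, condition 1 fails. By Proposition \ref{prop:short}, the $\nu\times\nu$ permanent reduces to $\imm_{w_k}$ for $k=4\nu^2$. The family $(\imm_{w_k})$ lies in $\mathsf{VNP}$ by Theorem \ref{thm:formula}, so it is $\mathsf{VNP}$-complete. The reduction is computable in polynomial time, with constants in $\mathbb{Q}(\sqrt{-1})$. A value of $\imm_w$ at $X_1+\sqrt{-1}X_2$ can be interpolated from its values at $X_1+zX_2$ for integers $z$. So evaluation at rational matrices is $\#\mathsf{P}$-hard.

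It remains to show that condition 4 implies condition 3. Let $i<j$ be descents of $w\in\cW$. Since $w$ avoids $321$, we have $j\ge i+2$, $w(i)<w(j)$ and $w(i+1)<w(j+1)$. The four entries therefore form the pattern $2143$ or $3142$. By Ramsey's theorem, if $\des(w)$ is large enough in terms of $k$, then there are $k$ descents for which this pattern is the same for every two. Their entries form $\pi_k$ or $\sigma_k$. Applying this to $w^{-1}$ as well, we see that condition 4 bounds $d(w)$.
\end{proof}

Dell, Husfeldt, Marx, Taslaman and Wahl\'en \cite{DHMTW} showed that the counting exponential time hypothesis requires time $2^{\Omega(N)}$ for permanents with $N$ nonzero entries. The hypothesis in the next corollary is the analogue of their conclusion for circuits.

\begin{cor}\label{cor:eth}
Assume that there is $\delta>0$ such that, for every large $N$, some permanent with at most $N$ indeterminate entries and all other entries zero requires arithmetic circuits of size $2^{\delta N}$. Then the immanants of a set $\cW$ of $321$-avoiding permutations have circuits of polynomial size if and only if $\kappa(w)=O(\log n)$ on $\cW$.
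\end{cor}

\begin{proof}
One direction is part 1 of Theorem \ref{thm:main}. For the other, part 3 gives $2^{\delta\lfloor m(w)\rfloor}\le n^{O(1)}$ whenever $m(w)$ is large.
\end{proof}

\begin{cor}\label{cor:kl}
Let $\pi$ be any permutation with at least two inversions. Then the Kazhdan-Lusztig immanants of the permutations avoiding $\pi$ include a $\mathsf{VNP}$-complete family.
\end{cor}

\begin{proof}
The permutation $\pi$ contains $231$, $312$, $321$ or $2143$. Every $\pi_k$ avoids the first three of these patterns, and every $\sigma_k^{-1}$ avoids the last. Both families avoid $321$, so their Kazhdan-Lusztig immanants are Temperley-Lieb immanants \cite{RS2}. We showed above that each family is $\mathsf{VNP}$-complete.
\end{proof}

\subsection{Proofs of Lemmas in Section 5}

\begin{proof}[Proof of Lemma \ref{lem:chart}]
First let $\tau=\tau(w)$. Write $W=(A\mid B)$, where $A$ has the columns $\omega_1,\ldots,\omega_n$ and $B$ has the columns $\omega_{1'},\ldots,\omega_{n'}$. If $A$ is the identity, take the quotient of $\C^n\otimes\C^2$ by the vectors $\omega_i\otimes v_i$. In the coordinates $\br{v_i}{\cdot}$ on this quotient we find $\Psi_W=\pm\det(b_{ij}p_{ij'})$. Multiplying $W$ on the left by a matrix $C$ multiplies $\Psi_W$ by $\det(C)^2$. So $\Psi_W$ is a bracket polynomial when $A$ is invertible, and hence always, by continuity. By Lemma \ref{lem:gen} and homogeneity, for $n\ge2$ we have the polynomial identity
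\[\imm_w(\adj(A)B)=\pm\det(A)^{n-2}\,c_\tau(\Psi_{(A\mid B)}).\]

To remove the power of the determinant, replace $A$ by $A_z=I+z(A-I)$. The left side has degree less than $n^2$ in $z$, so we can interpolate it from $n^2$ values of $\imm_w$. The polynomial $\det(A_z)^{n-2}$ has constant term $1$, so it can be inverted modulo $z^{n+1}$ without division. Since $c_\tau(\Psi_{(A_z\mid B)})$ has degree at most $n$ in $z$, this recovers it exactly. Now set $z=1$.

If $\tau$ is a proper subset of $\tau(w)$, add a new coordinate for each missing arc $\alpha$, and give both ends of $\alpha$ the new basis vector as their column. This multiplies $\Psi_W$ by $\pm p_\alpha$. By Lemma \ref{lem:rules}(b), we are reduced to the first case.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:formula}]
Order the arcs occurring in $\varphi$ as they appear from left to right, and let $\bP$ be the block diagonal matrix of their projections. We claim that
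\[\varphi=\varphi_0+b\,\bP\,(I-C\bP)^{-1}c\]
for a scalar $\varphi_0$, a row vector $b$, a column vector $c$ and a strictly upper triangular matrix $C$. Each entry of these is a scalar with a circuit of polynomial size, and is regarded as a multiple of the $2\times2$ identity matrix. The claim is clear for a scalar or a single projection. Given such data for $\varphi$ and $\varphi'$, the sum and the product have the data
\[\left(\varphi_0+\varphi_0',\ (b,b'),\ \begin{pmatrix}C&0\\0&C'\end{pmatrix},\ \begin{pmatrix}c\\c'\end{pmatrix}\right)
\quad\text{and}\quad
\left(\varphi_0\varphi_0',\ (b,\varphi_0b'),\ \begin{pmatrix}C&cb'\\0&C'\end{pmatrix},\ \begin{pmatrix}\varphi_0'c\\c'\end{pmatrix}\right).\]
This proves the claim. Enlarge $\bP$ to include all $n$ arcs of $\tau$, and pad $b$, $C$ and $c$ with zeros. Since $\det(I-C\bP)=1$, the coefficient of $z$ in $\det(I-(C-z\,cb)\bP)$ is $\tr(\varphi-\varphi_0)$. We also have $\E(\varphi_0)=2\varphi_0$. By interpolation in $z$, it suffices to show that $c_\tau(p_\tau\det(I-M\bP))$ reduces to $\imm_w$, where $M$ is an arbitrary $n\times n$ matrix indexed by the arcs.

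Let $\{e_\alpha\}$ be the standard basis of $\C^n$. For each arc $\alpha=(a,a^*)$, the operator $I-M\bP$ sends $e_\alpha\otimes v_a$ to $(I-M)e_\alpha\otimes v_a$, and fixes $e_\alpha\otimes v_{a^*}$. The vectors $e_\alpha\otimes v_a$ and $e_\alpha\otimes v_{a^*}$, taken over all arcs, have determinant $\pm p_\tau$. Hence $p_\tau\det(I-M\bP)=\pm\Psi_W$, where $\omega_a=(I-M)e_\alpha$ and $\omega_{a^*}=e_\alpha$. Lemma \ref{lem:chart} completes the proof.
\end{proof}

\end{document}
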